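\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TA}{\mathbb{T}A}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tri}{\mathrm{tri}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Tropical curves in abelian surfaces: short proofs]{Tropical curves in abelian surfaces:\\ short proofs of the multiplicity formula and of refined invariance}
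\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enumerative geometry, tropical refined invariants, abelian surfaces}

\begin{abstract}
T.~Blomme computed Nishinou's multiplicity for genus $g$ tropical curves through $g$ points of an abelian surface, and stated that their Block--G\"ottsche count depends neither on the points nor on the surface. We give short self-contained proofs of both results. A single argument gives the invariance in every genus, degree and gcd, and on every surface, generic or not. The statement needs one correction. In a divisible class, some solutions have quadrivalent vertices. We determine their multiplicity, and we show by an example that invariance fails if they are left out.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection*{Abelian surfaces and tropical curves}
Curves of genus $g$ in a given class on an abelian surface move in $g$-dimensional families, so one counts those passing through $g$ points. J.~Bryan and N.~Leung \cite{BL} did so for primitive classes. T.~Nishinou \cite{Nis} adapted G.~Mikhalkin's correspondence theorem \cite{Mik} to this problem. The tropical curves then lie in a real torus $\TA$, and a trivalent one receives a multiplicity defined by a lattice index. T.~Blomme \cite{Blo} turned this index into a product over the vertices, by expanding the maximal minors of a matrix and taking their gcd.

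\subsubsection*{Refined invariants}
F.~Block and L.~G\"ottsche \cite{BG} replaced each vertex multiplicity $m$ of a plane tropical curve by
$$[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}.$$
I.~Itenberg and G.~Mikhalkin \cite{IM} proved that the resulting count is invariant, following the wall-crossing method of A.~Gathmann and H.~Markwig \cite{GM}. The analogous statements for abelian surfaces are \cite[Theorems 4.12 and 4.14]{Blo}. The argument given there lifts curves to the plane, estimates the dimensions of the strata, lists the walls, and appeals to \cite{IM} to cross them. A second argument, which smooths reducible curves, handles the deformations of the torus. We know of no other proof, and the recent paper \cite{BM} refers to this one.

\subsubsection*{The Jacobi identity}
For rational curves, refined invariance is known to express the Jacobi identity of the quantum torus Lie algebra. See S.~Filippini and J.~Stoppa \cite{FiS}, T.~Mandel and H.~Ruddat \cite{MR}, and especially S.~Lanzat and M.~Polyak \cite{LP}. We show that this identity suffices in any genus on an abelian surface. To do so, we slightly perturb the linear equations which say that the cycles close up and that the curve meets the points. The idea of a generic displacement is borrowed from toric intersection theory \cite{FuS}. That of cutting a curve into a tree at its marked points comes from \cite{Mik,Blo}.

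\subsection{Results}

\subsubsection{The multiplicity formula}
Let $\delta_\Gamma$ be the gcd of the edge weights of a curve $\Gamma$, and let $m_V$ be the absolute value of the determinant of two non-parallel slopes at a vertex $V$. The first result is \cite[Theorem 4.9]{Blo}. We obtain it by computing one index in two ways.

\begin{theom}[\ref{theo mult}]
Nishinou's multiplicity of a trivalent genus $g$ curve through $g$ generic points is $\delta_\Gamma\prod_V m_V$.
\end{theom}

\subsubsection{Invariance of the refined count}
We show that a connected genus $g$ curve through a generic configuration $\P$ of $g$ points has two kinds of vertices: trivalent vertices, and \emph{crossings}, where two otherwise separate curves are glued at a transverse intersection point. Put
$$BG_{g,C,k}(\TA,\P)=\sum_{\Gamma}\ \prod_{V\text{ trivalent}}[m_V]\prod_{V\text{ crossing}}[m_V]^2,$$
where the sum is over all connected curves of genus $g$, degree $C$ and gcd $k$ through $\P$.

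\begin{theom}[\ref{theo inv}]
The count $BG_{g,C,k}(\TA,\P)$ is the same for all tori $\TA$ containing curves of degree $C$ and all generic configurations $\P$ in them.
\end{theom}

The proof moves the torus and the points together. It uses no classification of walls and no result on plane tropical curves. In particular, the wall where a cycle flattens needs no treatment.

\subsubsection{The role of crossings}
Crossings are absent from the counts of \cite{Blo}, because \cite[Proposition 4.2]{Blo} asserts that every connected solution is trivalent. On a generic torus this is true when $C/k$ is primitive or $g\leqslant 3$, and our count is then exactly the one considered there (Corollary \ref{coro trivalent}). It is not true in general, and the omission matters. For $g=4$ and $C=3I_2$, on a generic torus, the sum over trivalent curves alone depends on $\P$, even at $q=1$ (Proposition \ref{prop counter}). So \cite[Theorem 4.12]{Blo} is false if it is read as a statement about trivalent curves. What we prove for all $g$, $C$ and $k$ is the invariance of the sum over all connected curves.

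\subsection{Plan of the paper}
\begin{itemize}[label=-]
\item Section \ref{sec curves} describes curves by linear equations and finds the shape of those passing through generic points.
\item Section \ref{sec counts} defines the counts and states the results, which are proved in Section \ref{sec proofs}.
\item Section \ref{sec examples} contains a computation and the counterexample. The proofs of the two theorems do not depend on it.
\end{itemize}

\section{Tropical abelian surfaces and their curves}\label{sec curves}

\subsection{Tori and parametrized curves}

We write $a\wedge a'=\det(a,a')$. Fix $g\geqslant2$ and an integer $2\times2$ matrix $C$ with $\det C\neq0$. (If $g=1$ or $\det C=0$, every curve lies on a closed geodesic and the counting problem is trivial.) An invertible real matrix $S$ defines a tropical torus $\TA=\RR^2/S\ZZ^2$. Let $W$ be the vector space of tuples
$$b=(S,p_1,\dots,p_g),\qquad CS^T\text{ symmetric},\quad p_i\in\RR^2,$$
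and let $\B\subset W$ be the open convex subset where $CS^T$ is positive definite. A point of $\B$ gives a torus $\TA$ and a configuration $\P$ in it.

\begin{defi}
A \emph{curve over $b$} is a compact connected metric graph $\Gamma$, with distinct marked points $x_1,\dots,x_g$ and a map $h:\Gamma\to\TA$, such that:
\begin{itemize}[label=-]
\item $h$ is affine on each edge $e$, with non-zero slope $u_e\in\ZZ^2$, and the outgoing slopes at each vertex add up to $0$;
\item $h(x_i)$ is the class of $p_i$;
\item the degree is $C$, meaning that the two coordinates of the cycle $u=\sum_e e\otimes u_e$ are sent by $h$ to the two rows of $C$ in $H_1(\TA,\ZZ)=\ZZ^2$.
\end{itemize}
\end{defi}

Curves are taken up to isomorphism, and the marked points are part of the data, as in \cite{Nis}. The vertices are the points of $X=\{x_1,\dots,x_g\}$ and the points of valency at least $3$. Edges are oriented arbitrarily, and $E$ denotes their set. The \emph{genus} is $b_1(\Gamma)$. The \emph{weight} $w_e$ is the lattice length of $u_e$, and $\delta_\Gamma=\gcd_e w_e$. If $\ell_e$ is the length of $e$, integration along the two coordinates of $u$ gives
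\begin{equation}\label{eq energy}
SC^T=\sum_e\ell_e\,u_eu_e^T .
\end{equation}
Hence every torus containing a curve of degree $C$ occurs in $\B$.

\subsection{Types and periods}

Let $H$ be the group of integer $1$-chains on $\Gamma$ whose boundary is supported on $X$. There is a homomorphism $\lambda:H\to\ZZ^2$ such that, for each path $\gamma=\sum\gamma_ee$ from $x_i$ to $x_j$ (possibly with $i=j$),
\begin{equation}\label{eq periods}
\sum_e\gamma_e\ell_eu_e=p_j-p_i+S\lambda(\gamma).
\end{equation}
The \emph{type} $G$ of the curve consists of the marked graph, the slopes and $\lambda$. We use the same word for any such data of degree $C$, whether or not they come from a curve. The two sides of \eqref{eq periods} define linear maps
$$\Pi_G:\RR^E\to\Hom(H,\RR^2),\qquad \pi:W\to\Hom(H,\RR^2).$$
Curves of type $G$ over $b$ are given by the solutions of $\Pi_G(\ell)=\pi(b)$ with all $\ell_e>0$. The set $\sigma_G\subset\B$ where such a solution exists is open in the subspace $W_G=\pi^{-1}(\im\Pi_G)$.

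\begin{lem}\label{lem finite}
A compact subset of $\B$ meets $\sigma_G$ for only finitely many types $G$ of genus at most $g$.
\end{lem}

\begin{proof}
There are finitely many marked graphs. A row $f$ of $S^{-1}$ defines a map $\TA\to\RR/\ZZ$. By balancing, the sum of $|f(u_e)|$ over a general fiber of $f\circ h$ does not depend on the fiber. So it equals its average $\sum_e\ell_ef(u_e)^2$, which is bounded by \eqref{eq energy}. This bounds the slopes. Finally $\sum\ell_e\|u_e\|\leqslant\sum\ell_e\|u_e\|^2=\tr(SC^T)$, so \eqref{eq periods} bounds $\lambda$.
\end{proof}

A \emph{flow} is an element $z=\sum e\otimes z_e$ of $H\otimes\RR^2$, that is, a family of vectors $z_e$ balanced at the unmarked vertices. Flows are the linear forms on $\Hom(H,\RR^2)$, through the pairing $\langle\gamma\otimes v,\eta\rangle=v\wedge\eta(\gamma)$, and
\begin{equation}\label{eq pairing}
\langle z,\Pi_G(\ell)\rangle=\sum_e\ell_e\,z_e\wedge u_e .
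\end{equation}
The flow $u$ defines a hyperplane $\M=u^\perp$, whose equation is the tropical Menelaus relation. It contains the image of $\Pi_G$ by \eqref{eq pairing}. It also contains the image of $\pi$, since $\langle u,\pi(b)\rangle$ is the difference of the off-diagonal entries of $SC^T$.

\begin{defi}
A type of genus $g$ is \emph{regular} if its marked vertices are bivalent, its other vertices are trivalent with non-parallel slopes, and the complement of $X$ is a tree.
\end{defi}

A regular type has $2g-2$ trivalent vertices and $4g-3$ edges.

\begin{lem}\label{lem iso}
If $T$ is regular, then $\Pi_T:\RR^E\to\M$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{eq pairing}, a flow vanishing on the image has the form $z_e=s_eu_e$. Balancing forces the three scalars $s_e$ at a trivalent vertex to agree. As $T\setminus X$ is connected, $z$ is a multiple of $u$. So the image is $\M$. Since $H$ has rank $2g-1$, we have $\dim\M=4g-3=|E|$.
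\end{proof}

\subsection{Curves through generic points}

A type $G$ of genus at most $g$ is \emph{movable} if $\sigma_G\neq\emptyset$ and $W_G$ contains $\{0\}\times(\RR^2)^g$. A curve of such a type follows every small displacement of the points. We call $b$ \emph{generic} if the $p_i$ are distinct in $\TA$ and every curve of genus at most $g$ over $b$ has a movable type. By Lemma \ref{lem finite}, for \emph{every} $S$ this excludes only configurations lying on a locally finite union of affine hyperplanes.

A \emph{crossing} is a quadrivalent vertex with outgoing slopes $\pm a,\pm a'$, where $a\wedge a'\neq0$, whose removal separates the half-edges $\pm a$ from the half-edges $\pm a'$.

\begin{prop}\label{prop generic}
A movable type $G$ has genus $g$, its marked vertices are bivalent, and $G\setminus X$ is a tree. Each unmarked vertex is either trivalent with non-parallel slopes, or a crossing. Moreover, $G$ has no non-trivial automorphism.
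\end{prop}

\begin{proof}
Let $z$ be the restriction of $u$ to a component of $G\setminus X$ adjacent to $x_i$. This flow vanishes on $\im\Pi_G$. Moving $p_i$ by $\xi$ changes $\langle z,\pi(b)\rangle$ by $(\partial z)_{x_i}\wedge\xi$, so $z$ is balanced at $x_i$. The component thus has at least two half-edges at $x_i$, and some simple cycle $\gamma_i$ contains $x_i$ and no other marked point. The $\gamma_i$ are independent, so the genus is $g$ and they form a basis of the real cycles. As $u$ is a cycle with no zero coefficient, each edge lies on some $\gamma_i$. It follows that $x_i$ is bivalent. A cycle avoiding $X$ has all its coordinates zero in this basis. So $G$ cut at $X$ is a forest of Euler characteristic $(1-g)+g=1$, that is, a tree. An automorphism fixes the leaves of this tree, because the two outgoing slopes at $x_i$ are distinct. Hence it is trivial.

Now move $p_i$ transversally to its edge, keeping the other points fixed, and let $\xi_V$ be the velocity of a vertex $V$. The number $u_e\wedge\xi_V$ is the same at both ends of $e$, and by balancing these numbers form a real cycle. This cycle vanishes at $x_j$ exactly when $j\neq i$, so it is a non-zero multiple of $\gamma_i$. Therefore:
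\begin{itemize}
\item[$(*)$] at an unmarked vertex $V$ of $\gamma_i$, the half-edges outside $\gamma_i$ are all parallel to $\xi_V\neq0$, and the two half-edges on $\gamma_i$ are not.
\end{itemize}
This settles the trivalent case. Suppose that $V$ has valency at least $4$. Choose $\gamma_i$ through $V$, and $\gamma_j$ through a half-edge at $V$ outside $\gamma_i$. All half-edges outside $\gamma_i$ are parallel to that one, so they lie on $\gamma_j$, by $(*)$ for $j$. Hence $V$ is quadrivalent, with two pairs of parallel half-edges in different directions. By balancing, the slopes are $\pm a,\pm a'$. By $(*)$ again, none of the basis cycles turns at $V$. So no simple cycle turns at $V$, which means that $V$ separates the two pairs.
\end{proof}

\section{Enumerative problem and multiplicities}\label{sec counts}

\subsection{The counts}

For a regular or movable type $G$, put $m_V=|a\wedge a'|$, where $a$ and $a'$ are non-parallel outgoing slopes at the unmarked vertex $V$, and
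$$m^q_G=\prod_{V\text{ trivalent}}[m_V]\prod_{V\text{ crossing}}[m_V]^2 .$$
For generic $b$, let $BG_{g,C,k}(b)$ be the sum of these multiplicities over the curves of genus $g$ and gcd $k$ over $b$. It is a finite sum by Lemmas \ref{lem finite} and \ref{lem crossing}. Let $BG^{\tri}_{g,C,k}(b)$ be the part coming from the \emph{trivalent} curves, namely those without crossings.

\subsection{Nishinou's multiplicity}

For a trivalent curve over a generic $b$, consider the map
$$\Theta:\bigoplus_{\text{vertices}}\ZZ^2\longrightarrow\ZZ^E\oplus(\ZZ^2)^g,\qquad
\phi\longmapsto\Big(\big(\tfrac{u_e}{w_e}\wedge(\phi_{\partial^-e}-\phi_{\partial^+e})\big)_e,\ (\phi_{x_i})_i\Big),$$
where $e$ goes from $\partial^-e$ to $\partial^+e$. The multiplicity in the correspondence theorem of \cite{Nis} is
$$m^\CC_\Gamma=|\ker(\Theta\otimes\CC^*)|\prod_{e\in E}w_e .$$
We use only this definition. We make no claim about complex curves whose tropicalization has a crossing.

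\subsection{Statements}

\begin{theo}\label{theo mult}
A trivalent genus $g$ curve over a generic $b$ satisfies $m_\Gamma^\CC=\delta_\Gamma\prod_Vm_V$.
\end{theo}

\begin{theo}\label{theo inv}
The count $BG_{g,C,k}(b)$ is the same for all generic $b\in\B$.
\end{theo}

Setting $q=1$ and taking linear combinations over $k$ gives the invariance of the counts weighted by $m_\Gamma$, $\delta_\Gamma m_\Gamma$, $m^q_\Gamma$ or $\delta_\Gamma m^q_\Gamma$, where $m_\Gamma=m^q_\Gamma|_{q=1}$. As in \cite{Blo}, call a torus \emph{generic} if the only integer matrices $C'$ with $C'S^T$ symmetric are proportional to $C$.

\begin{coro}\label{coro trivalent}
Assume that $C/k$ is primitive or that $g\leqslant3$. On a generic torus, $BG^{\tri}_{g,C,k}=BG_{g,C,k}$. So the trivalent count depends neither on the generic torus nor on the generic configuration.
\end{coro}

\begin{proof}
A crossing splits a curve of gcd $k$ into two balanced graphs. Their degrees are divisible by $k$ and add up to $C$. By \eqref{eq energy} and the genericity of the torus, both are positive rational multiples of $C$. Hence $C/k$ is not primitive. Both degrees have rank $2$, so both graphs have genus at least $2$, and $g\geqslant4$.
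\end{proof}

\section{Proofs of the theorems}\label{sec proofs}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{theo mult}]
The type of the curve is regular by Proposition \ref{prop generic}. Setting $\phi_{x_i}=0$ restricts $\Theta$ to a map $\theta:\bigoplus_V\ZZ^2\to\ZZ^E$, where $V$ runs over the trivalent vertices. The two maps have the same kernel after tensoring with $\CC^*$. For a finite set $I$, let $\ZZ^I_0\subset\ZZ^I$ be the sublattice where the coordinates add up to $0$. Let $D$ be the diagonal matrix of the weights, and $E_V$ the set of the three edges at $V$. Then $D\theta$ is the composition
$$\bigoplus_V\ZZ^2\longrightarrow\bigoplus_V\ZZ^{E_V}_0\longrightarrow\ZZ_0^E .$$
The first map sends $\phi_V$ to its determinants with the three outgoing slopes at $V$, so it is injective of index $\prod m_V$. The second map is the sum. It is onto because $\Gamma\setminus X$ is connected, and hence bijective because both ranks are $4g-4$.

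The lattice $L=D^{-1}(\ZZ^E_0)\cap\ZZ^E$ is saturated in $\ZZ^E$ and contains $\im\theta$ with finite index, so $|\ker(\theta\otimes\CC^*)|=[L:\im\theta]$. The sum of the coordinates maps $D\ZZ^E$ onto $\delta_\Gamma\ZZ$ with kernel $DL$, so $\prod w_e=[\ZZ^E:D\ZZ^E]=\delta_\Gamma\,[\ZZ_0^E:DL]$. Thus
\[
\prod_Vm_V=[\ZZ_0^E:DL]\,[L:\im\theta]=\frac{m_\Gamma^\CC}{\delta_\Gamma}.\qedhere
\]
\end{proof}

\subsection{Local invariance}

Let $F$ be a set of edges of a type $G'$, containing no cycle and no path between two marked points. Contracting $F$ gives a type $G'/F$ with the same genus and the same $H$, $\M$ and $\pi$. The map $\Pi_{G'/F}$ is the restriction of $\Pi_{G'}$ to the subspace where $\ell_e=0$ for $e\in F$. The gcd is also unchanged, since by balancing each slope in $F$ is a sum of slopes outside $F$.

A \emph{refinement} of a genus $g$ type $G$ is a type $G'$ with such a set $F$ of \emph{new} edges and an isomorphism $G'/F\simeq G$. It is obtained by replacing each vertex of $G$ with a tree whose ends are labeled by the half-edges at that vertex. So there are finitely many refinements, and they have no automorphisms over $G$. A \emph{resolution} is a regular refinement $T$. By Lemma \ref{lem iso}, it defines an open cone
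$$K_{T/G}=\{\Pi_T(\ell)\ :\ \ell_e>0\text{ for every new edge }e\}\subset\M .$$
No sign condition is put on the lengths of the edges of $G$.

\begin{lem}\label{lem local}
For any type $G$ of genus $g$, the sum of $m_T^q$ over the resolutions $T$ with $\eta\in K_{T/G}$ takes a single value $\mu(G)$ for all $\eta\in\M$ outside finitely many hyperplanes.
\end{lem}

\begin{proof}
Along a general segment in $\M$, the sum can only jump at the facets of the cones. The facet $\ell_e=0$ of $K_{T/G}$ depends only on the refinement $G'=T/e$. So it is enough to show that the jumps due to the resolutions of a fixed $G'$ cancel. We find a flow $z$ on $G'$ with $z_{e'}$ parallel to $u_{e'}$ on each edge $e'$ of $G'$. By \eqref{eq pairing} it vanishes on the facet. A resolution of $G'$, with new edge $e$, then lies on the side given by the sign of $z_e\wedge u_e$. There are two cases.

\begin{itemize}[label=$\bullet$,leftmargin=*]
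\item The type $G'$ has a marked trivalent vertex, with outgoing slopes $a_1,a_2,a_3$. Then $G'\setminus X$ has two components. Say that one contains the half-edges $a_1,a_2$ and the other contains $a_3$. There are two resolutions, which move the marked point onto $a_1$ or onto $a_2$, and they have the same multiplicity. Let $z$ be $u$ on the component of $a_3$ and $0$ on the other one. When the point is moved onto $a_i$, we get $z_e\wedge u_e=a_i\wedge a_3$. Since $a_1\wedge a_3=-a_2\wedge a_3\neq0$, the two jumps cancel.

\item The type $G'$ has an unmarked quadrivalent vertex, with outgoing slopes $a_1,\dots,a_4$. It divides the tree $G'\setminus X$ into four branches. Put
$$n_1=a_2\wedge a_3,\qquad n_2=a_3\wedge a_1,\qquad n_3=a_1\wedge a_2,\qquad n_4=0,$$
and let $z=n_iu$ on the $i$-th branch. This is a flow because $\sum n_ia_i=0$. For $i=1,2,3$, split the vertex so that $a_i$ and $a_4$ stay together. The new edge, directed towards them, has $u_e=a_i+a_4$ and $z_e=n_ia_i$. Hence $z_e\wedge u_e=n_i\,(a_i\wedge a_4)$. The two new vertices have multiplicities $|n_i|$ and $|a_i\wedge a_4|$, and the splitting is a resolution exactly when both are non-zero. Since $[-n]=-[n]$, the total jump is a multiple of
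$$\sum_{i=1}^3[n_i][a_i\wedge a_4]=[n_1][n_2-n_3]+[n_2][n_3-n_1]+[n_3][n_1-n_2]=0 .$$
This is the Jacobi identity. After clearing denominators, its twelve terms cancel in pairs.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem crossing}
Let $G$ be movable. A general $\eta\in\M$ lies in $K_{T/G}$ for exactly one resolution $T$, and $m^q_T=m_G^q$. Moreover $\Pi_G$ is injective, so there is at most one curve of type $G$ over each $b$.
\end{lem}

\begin{proof}
By Proposition \ref{prop generic}, a resolution is the choice, at each crossing $V$, of pairing $a$ with $a'$ or with $-a'$. Both choices create an edge $e$ and two vertices of multiplicity $m_V$, as in the smoothings of \cite[Section 5.3]{Blo}. So $m_T^q=m_G^q$. Let $z^V$ be the flow equal to $u$ on the side of $V$ containing $\pm a$, and to $0$ on the other side. By \eqref{eq pairing},
$$\langle z^V,\Pi_T(\ell)\rangle=\pm(a\wedge a')\,\ell_e,$$
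with the sign given by the choice at $V$. Thus the signs of the numbers $\langle z^V,\eta\rangle$ select exactly one $T$. Finally, $\Pi_G$ is a restriction of the injective map $\Pi_T$.
\end{proof}

\subsection{Independence of the points and of the surface}

\begin{proof}[Proof of Theorem \ref{theo inv}]
For a movable type $G$, the lengths of the edges are linear forms on $W_G$, by Lemma \ref{lem crossing}. If $b_0\in\B$ lies in the closure of $\sigma_G$, let $F(G,b_0)$ be the set of edges whose length vanishes at $b_0$.

\medskip

\emph{Step 1: cycles only collapse in codimension $2$.} Let $Z\subset\B$ be the set of $b_0$ such that two of the points coincide in $\TA$, or some $F(G,b_0)$ contains a cycle. Such a cycle passes through a marked point $x_i$, so both edges at $x_i$ have length $0$. Their lengths are independent forms on $W_G$: both are positive on $\sigma_G$, and sliding $p_i$ along the curve increases one and decreases the other. By Lemma \ref{lem finite}, $Z$ is therefore a locally finite union of closed subsets of subspaces of codimension $2$. Hence $\B\setminus Z$ is open and connected.

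No generic point lies in $Z$. Indeed, contracting a set $F(G,b_0)$ which contains a cycle would give a curve of genus less than $g$ over $b_0$, contrary to Proposition \ref{prop generic}. As generic points are dense, it remains to show that each $b_0\notin Z$ has a neighborhood $U$ on whose generic points the count is constant.

\medskip

\emph{Step 2: the count near $b_0\notin Z$.} By Lemma \ref{lem finite}, we can choose $U$ so that it meets $\sigma_G$ for only finitely many movable types, all with $b_0\in\overline{\sigma_G}$. Each of these has a \emph{limit} $G_0=G/F(G,b_0)$. It is the type of a curve over $b_0$, with the same genus and gcd as $G$. For a resolution $T$ of $G_0$, put $\ell^T(b)=\Pi_T^{-1}(\pi(b))$. At $b_0$, this vector is positive on the edges of $G_0$ and zero on the new edges. Shrink $U$ so that it stays positive on the edges of $G_0$, for all $G_0$ and $T$.

Fix $G_0$ and a generic $b\in U$. Choose a general $\eta\in\M$ so close to $\pi(b)$ that, for every $T$, each non-zero coordinate of $\ell^T(b)$ keeps its sign in $\Pi_T^{-1}(\eta)$. We claim that there is a multiplicity-preserving bijection
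$$\{\text{resolutions }T\text{ of }G_0\text{ with }\eta\in K_{T/G_0}\}\longleftrightarrow\{\text{refinements }G\text{ of }G_0\text{ with }b\in\sigma_G\}.$$
Given $T$ on the left, we have $\ell^T(b)\geqslant0$. The edges of length zero are new edges, and contracting them gives a refinement $G$ with $b\in\sigma_G$ and $\eta\in K_{T/G}$. Conversely, any $G$ on the right is movable. By Lemma \ref{lem crossing}, it has exactly one resolution $T$ with $\eta\in K_{T/G}$, and $m_T^q=m_G^q$. The edges of $G$ have positive length at $b$, so $\eta\in K_{T/G_0}$. These two constructions are inverse to each other.

By Lemma \ref{lem local}, the total multiplicity on the left is $\mu(G_0)$. For a refinement on the right, the set of new edges is $F(G,b_0)$, since $\Pi_G$ is injective. As $G$ has no automorphisms, each curve over $b$ with limit $G_0$ appears on the right exactly $|\Aut G_0|$ times. Summing over the limits of gcd $k$, up to isomorphism, we get
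$$BG_{g,C,k}(b)=\sum_{G_0}\frac{\mu(G_0)}{|\Aut G_0|},$$
which does not depend on the generic point $b\in U$.
\end{proof}

\begin{rem}
Passing to the limit also preserves the sublattice of $\ZZ^2$ spanned by the slopes. So the count stays invariant if one fixes this sublattice instead of the gcd.
\end{rem}

\section{Examples}\label{sec examples}

Since Theorem \ref{theo inv} allows special tori, one may compute on a product of two circles.

\begin{expl}
Let $C=\left(\begin{smallmatrix}1&0\\0&n\end{smallmatrix}\right)$ and let $S$ be diagonal. By the proof of Lemma \ref{lem finite}, a curve meets a general vertical circle exactly once. So its non-vertical edges form one cycle, mapped bijectively to the horizontal circle. By Proposition \ref{prop generic}, the rest of the curve consists of $g-1$ vertical loops attached at crossings. The cycle is then straight, of slope $(1,0)$. The cycle and each loop carry one marked point. A loop of weight $w$ winding $d$ times can be attached in $d$ ways, each with multiplicity $[w]^2$. Hence
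$$BG_{g,C,1}=g\sum_{n_1+\dots+n_{g-1}=n}\ \prod_{i=1}^{g-1}\ \sum_{dw=n_i}d\,[w]^2 .$$
This is the known formula for primitive classes, see \cite[Section 6]{Blo} and \cite{BM}. At $q=1$ it is that of \cite{BL}.
\end{expl}

We now show that crossings cannot be discarded, even on a generic torus. Let $r>s>t>0$ be linearly independent over $\QQ$, and take
$$S=\begin{pmatrix}r+t&t\\t&s+t\end{pmatrix}.$$
An integer matrix $C'$ with $C'S^T$ symmetric is a multiple of $I_2$, so this torus is generic.

\begin{prop}\label{prop counter}
On this torus, $BG^{\tri}_{4,3I_2,1}$ depends on the generic configuration of points, and so does its value at $q=1$.
\end{prop}

\begin{proof}
By Theorem \ref{theo inv}, it is enough to show that the contribution $R$ of the curves with a crossing is not constant. By the proof of Corollary \ref{coro trivalent}, such a curve consists of two trivalent genus $2$ curves $\Gamma_1$ and $\Gamma_2$, of degrees $I_2$ and $2I_2$. Each carries two of the marked points, and they are glued at any one of their intersection points $y$. The gcd is $1$, and
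$$R=\sum_{(\Gamma_1,\Gamma_2)}m^q_{\Gamma_1}m^q_{\Gamma_2}\sum_{y}[m_y]^2 .$$

\emph{The genus $2$ curves} (compare \cite{HR} and \cite[Section 6]{Blo}). A trivalent genus $2$ curve of degree $dI_2$ has two vertices joined by three edges. Their slopes satisfy $u_1+u_2+u_3=0$ and $dS=\sum\ell_iu_iu_i^T$, and they span a lattice $L$ with $d\ZZ^2\subset L\subset\ZZ^2$. The curve is determined by $L$ up to translation. Indeed, the quadratic form $v\mapsto\sum\ell_i(u_i\wedge v)^2$ depends only on $dS$, and the $\pm u_i$ are its shortest vectors in the three non-zero classes of $L/2L$. This is the classical uniqueness of an obtuse superbase \cite{Con}.

For $d=1$ we find one curve $\Delta_1$, with slopes $(1,0),(0,1),(1,1)$ up to sign and lengths $r,s,t$. For $d=2$ there are five lattices. Two of them give curves with the same directions as $\Delta_1$, and the other three give:
$$\begin{array}{c|c}
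\text{slopes, up to sign}&\text{lengths}\\ \hline
(2,0),\ (0,1),\ (2,1)&(r-t)/2,\ \ 2s+t,\ \ t\\
(1,0),\ (0,2),\ (1,2)&2r+t,\ \ (s-t)/2,\ \ t\\
(2,0),\ (1,-1),\ (1,1)&(r-s)/2,\ \ s,\ \ s+2t
\end{array}$$
Call the first of these $\Delta_2$. It is the only curve with an edge of direction $(2,1)$. We have $m^q_{\Delta_1}=1$ and $m^q_{\Delta_2}=[2]^2$.

In $\Delta_1$ and in $\Delta_2$, the horizontal edge and the oblique edge meet in $\TA$ only at their ends. To see this, lift their union to the graph of a function. It lies in a strip of height $t$ along the first column of $S$, and successive lattice translates of this strip are shifted vertically by $\det S/(r+t)>t$.

\medskip

\emph{A wall.} The term of $R$ given by a pair $(\Gamma_1,\Gamma_2)$ changes only when a marked point reaches a vertex, or when a vertex of one curve meets an edge of the other. Locally there are finitely many such events. Each imposes a non-trivial affine equation on the four numbers $v_i\wedge p_i$, where $v_i$ is the slope of the edge carrying $x_i$.

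For a small $\varepsilon>0$, take
$$p_1=\varepsilon(2,1),\qquad p_2=\varepsilon(-1,0),\qquad p_3=\varepsilon(-1,-1).$$
Take $p_4$ inside the vertical edge of the translate of $\Delta_1$ whose oblique edge is centered at $0$. Let $Y$ be the hyperplane of configurations for which the lines through $p_1,p_2,p_3$ with directions $(2,1),(1,0),(1,1)$ meet at a point $O$. Move the configuration slightly within $Y$, so that every event occurring there has the equation of $Y$.

Consider such an event. The equation of $Y$ shows that $v_1,v_2,v_3$ have directions $(2,1),(1,0),(1,1)$. So $x_1$ lies on $\Gamma_2$, which is a translate of $\Delta_2$, and $x_3$ lies on $\Gamma_1$. As $\varepsilon$ is small, the curve carrying $x_2$ has a vertex at $O$, with edges pointing towards its two marked points. No vertex of $\Delta_1$ has outgoing slopes $(-1,0)$ and $(-1,-1)$. Hence $x_2\in\Gamma_2$, and $\Gamma_2$ has a vertex at $O$ with outgoing slopes
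$$(2,1),\qquad(-2,0),\qquad(0,-1).$$
Moving $p_4$ slides $\Gamma_1$ in the direction $(1,1)$ and does not affect the equation. So the event is that a vertex of $\Gamma_2$ lies on the oblique edge of $\Gamma_1$. The other vertex $O+(2t,t)$ of $\Gamma_2$ lies on no lattice translate of the line $O+\RR(1,1)$, because $t\notin\ZZ r+\ZZ s$. So the vertex in question is $O$. Let $\nu$ be the number of pairs $(\Gamma_1,\Gamma_2)$ for which this happens. By the choice of $p_4$, we have $\nu\geqslant1$.

Now push $p_3$ off $Y$. On one side, the oblique edge of $\Gamma_1$ meets the edge $(-2,0)$ near $O$, with $m_y=2$. On the other side, it meets the edges $(2,1)$ and $(0,-1)$, each with $m_y=1$. The sides are the same for all $\nu$ pairs. So $R$ jumps by
$$\nu\,[2]^2\big([2]^2-2\big)=\nu\,[2]^2(q+q^{-1}),$$
which equals $8\nu\neq0$ at $q=1$.
\end{proof}

\begin{rem}
The trivalent curves which make up for this jump can be seen directly. Put $O$ at the origin, and let the oblique edge of $\Gamma_1$ lie on the line $x-y=\tau$, with $\tau>0$ very small. Near $O$, replace $\Gamma_1\cup\Gamma_2$ by the path with vertices $(0,-\tau)$, $(\tau/2,0)$, $(2\tau,\tau)$ and slopes $(1,2)$, $(3,2)$. Attach the ends $(-1,-1)$ and $(0,-1)$ to the first vertex, $(-2,0)$ to the second, and $(1,1)$ and $(2,1)$ to the third. The result is a connected trivalent curve of genus $4$ through the four points, of multiplicity $[4][2]=[2]^2(q+q^{-1})$. As $\tau\to0$, two of its edges shrink at once and a pentavalent vertex appears. This wall is not among those listed in \cite[Section 5.2]{Blo}.
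\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} F.~Block and L.~G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016); arXiv:1407.2901.

\bibitem{Blo} T.~Blomme, \emph{Tropical curves in abelian surfaces I: enumeration of curves passing through points}, Math. Proc. Cambridge Philos. Soc. (2024). Statements and numbering are quoted from arXiv:2202.07250.

\bibitem{BM} T.~Blomme and G.~M\'evel, \emph{Refined invariants for Abelian surfaces: between polynomiality and modularity}, arXiv:2602.03170.

\bibitem{BL} J.~Bryan and N.~C.~Leung, \emph{Generating functions for the number of curves on abelian surfaces}, Duke Math. J. 99 (1999).

\bibitem{Con} J.~H.~Conway, \emph{The sensual (quadratic) form}, Carus Mathematical Monographs 26, Mathematical Association of America, 1997.

\bibitem{FiS} S.~A.~Filippini and J.~Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. 151 (2015); arXiv:1212.4976.

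\bibitem{FuS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem{GM} A.~Gathmann and H.~Markwig, \emph{The numbers of tropical plane curves through points in general position}, J. Reine Angew. Math. 602 (2007); arXiv:math/0504390.

\bibitem{HR} L.~H.~Halle and S.~Rose, \emph{Tropical count of curves on abelian varieties}, Commun. Number Theory Phys. 11 (2017); arXiv:1606.03707.

\bibitem{IM} I.~Itenberg and G.~Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013); arXiv:1201.0451.

\bibitem{LP} S.~Lanzat and M.~Polyak, \emph{Pseudotropical curves}, arXiv:1812.00248.

\bibitem{MR} T.~Mandel and H.~Ruddat, \emph{Tropical quantum field theory, mirror polyvector fields, and multiplicities of tropical curves}, arXiv:1902.07183.

\bibitem{Mik} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005); arXiv:math/0312530.

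\bibitem{Nis} T.~Nishinou, \emph{Realization of tropical curves in abelian surfaces}, arXiv:2007.16148.

\end{thebibliography}

\end{document}
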